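# Decomposition groups and diameter four trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapponi described the action of the decomposition group at $p$ on diameter four trees of type $(a_1,\dots,a_n)$ when $p$ is *regular*, a strong condition on the partial sums of the $a_i$. We remove this condition. For every type and every prime $p\ge n$, we describe the action entirely in characteristic $p$, and compute the length and the number of the inertia orbits. The range $p\ge n$ contains all regular primes and cannot be enlarged. Four further results hold at every prime: the reduction to Kummer models under an explicit inequality, a congruence theorem with optimal modulus, an optimal bound on wild ramification which is independent of the degree, and a necessary and sufficient condition for a valency class to have good reduction.

## Contents

1. Diameter four trees.
2. Differential forms, clusters.
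3. Fundamental equations for deformations.
4. Lifting from positive characteristic, action of the decomposition groups.
5. Enumeration of the inertia orbits.
6. $p$-congruence and Kummer models at arbitrary primes.
7. Higher ramification groups.
8. Good reduction.

## 1 Diameter four trees

Let $a=(a_1,\dots,a_n)$ be a sequence of $n\ge2$ positive integers. A **labelled tree** of type $a$ is a point $(x_1:\dots:x_n)\in\mathbf P^{n-1}(\overline{\mathbf Q})$, with distinct non-zero coordinates, such that
$$\beta(X)=\prod_{i=1}^n(1-x_iX)^{a_i}\equiv1\pmod{X^n}.$$
The covering $\beta$ is then unramified outside $\{0,1,\infty\}$. Its dessin has a central vertex joined to $n$ vertices of valencies $a_1,\dots,a_n$.

The set $\Lambda(a)$ of labelled trees has $(n-1)!$ elements. Let $\mathfrak S_a$ be the group of permutations preserving $a$. A **diameter four tree** $\mathcal T$ of type $a$ is an element of the valency class $\Lambda(a)/\mathfrak S_a$. Its stabilizer in $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ defines the **field of moduli** $\mathbf Q(\mathcal T)$, and the ratios $x_i/x_j$ generate the **splitting field** $\mathbf Q(\mathcal T)^\bullet$. These fields agree if the $a_i$ are distinct.

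Fix a prime $p$ and an embedding $\overline{\mathbf Q}\subset\mathbf C_p$. Let $v$ be the valuation with $v(p)=1$, let $\mathcal O$ be its ring and $\mathfrak m$ its maximal ideal. We study the action of $G=\mathrm{Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$ on $\Lambda(a)$. Put
$$I=\{0,\dots,n\},\qquad a_0=-(a_1+\dots+a_n),\qquad a_S=\sum_{i\in S}a_i .$$
The last notation will be used for all vectors. Let $s$ be the largest valuation of a positive integer less than $n$, and set
$$\theta=0\ \text{ if } p\ge n,\qquad \theta=s+\frac1{p-1}\ \text{ if } p<n .$$

In [Z1, §§8–9], Zapponi treats the **regular** primes. These are the primes for which the only non-empty proper subsets $S\subset I$ with $p\mid a_S$ are one singleton and its complement. This forces $p\ge n$, because any $p$ integers have a non-empty subfamily with sum divisible by $p$. He bounds the ramification index in $\mathbf Q(\mathcal T)$ from below. For $p>n$ he also bounds it from above, and identifies the action of $G$ with a twisted action on the Kummer models of a smaller type. Kochetkov [K] obtains lower bounds for other plane trees under a similar hypothesis. Coverings of prime degree are treated in [Z2]. General results under conditions on the $p$-Sylow subgroups of the monodromy group are due to Wewers [W] and Obus [O].

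Our main results, Theorems 4.2 and 5.2, hold for all types and all $p\ge n$. Sections 6–8 apply to all primes. For $p<n$ we do not compute the inertia orbits, and we show that they are no longer determined by the numbers $v(a_S)$.

We regard trees as differential forms with one zero and prescribed residues. Over $\mathbf C$, such forms were counted by Sugiyama [Su], Gendron–Tahar [GT] and Chen–Prado [CP]. The residual systems of §4 are modelled on the multi-scale differentials of [BCGGM], and the language of clusters comes from [DDMM]. Das [D] has counted these forms in characteristic $p$ by moving the residues along a general line, so that no nested clusters occur. Lemmas 2.2 and 4.1 and Proposition 5.1 are variants of his results.

## 2 Differential forms, clusters

Multiple poles appear on reduction, so we allow them from the start. Let $I$ be any finite set with $|I|\ge2$, and let $m=(m_i)_{i\in I}$ be positive integers with $m_I=n+1$. (If $n=1$, put $s=\theta=0$.) A **form** is a differential
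$$\omega=\frac{c\,dx}{P(x)},\qquad P(x)=\prod_{i\in I}(x-x_i)^{m_i},$$
with $c\neq0$ and distinct labelled poles $x_i$. Two forms are isomorphic if they differ by an affine change of variable. Let $F(m,r)$ be the set of classes of forms over $\mathbf C_p$ with residues $r=(r_i)$, where $r_I=0$.

Write $(t)_k=t(t-1)\cdots(t-k+1)$. We will use the following count [GT, Theorem 1.2]: if $r_S\ne0$ for all non-empty proper $S\subset I$, then
$$|F(m,r)|=(n-1)_{|I|-2}.\tag{1}$$

**2.1 Lemma.** *For $I=\{0,\dots,n\}$ and all $m_i=1$, the $G$-sets $\Lambda(a)$ and $F(m,(a_0,\dots,a_n))$ coincide.*

*Proof.* Put $x_0=0$. Then $d\log\beta(1/x)=\sum_{i\in I}a_i\,dx/(x-x_i)$. The congruence defining a tree says that this differential vanishes to order at least $n-1$ at infinity, that is, it equals $c\,dx/P$. By (1) there are finitely many solutions, so they are algebraic. ∎

A **cluster** of $\omega$ is a non-empty subset of $I$ of the form $\{i: x_i\in\text{a given disc}\}$. It is **proper** if it has at least two elements. The **children** of a proper cluster are its maximal strict subclusters. We write $D^+$ for the parent of a cluster $D\ne I$. The set of all clusters is the **picture** of $\omega$.

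Let $C$ be a proper cluster and $j\in C$. The **depth** of $C$ is $d_C=\min_{i,k\in C}v(x_i-x_k)$. Define a Gauss valuation $v_C$ and the **level** $\lambda_C$ by
$$v_C\Big(\sum_l g_l(x-x_j)^l\Big)=\min_l\big(v(g_l)+ld_C\big),\qquad \lambda_C=v(c)+d_C-v_C(P).$$
Pictures and levels depend only on the class of $\omega$. Since $v_C(x-x_i)=\min(d_C,v(x_j-x_i))$, every proper cluster $D\ne I$ satisfies
$$\lambda_{D^+}-\lambda_D=(m_D-1)(d_D-d_{D^+})>0.\tag{2}$$

Choose a compatible system of powers $p^q$, $q\in\mathbf Q$. Substituting $x=x_j+p^{d_C}y$ in $p^{-\lambda_C}\omega$ and reducing modulo $\mathfrak m$ gives the **reduced form**
$$\omega_C=\frac{c_C\,dy}{\prod_{D^+=C}(y-y_D)^{m_D}},$$
which is well defined up to a translation of $y$. Call the reduction of $zp^{-v(z)}$ the leading coefficient of $z$. For distinct children $D\ni i$ and $E\ni k$ of $C$, the difference $y_D-y_E$ is the leading coefficient of $x_i-x_k$. Likewise $c_C$ is the leading coefficient of $c\prod_{i\notin C}(x_j-x_i)^{-m_i}$. Hence, for a proper child $D$ of $C$,
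$$c_D=c_C\prod_{E^+=C,\ E\ne D}(y_D-y_E)^{-m_E}.\tag{3}$$

**2.2 Lemma.** *Let $D$ be a child of $C$. For every polynomial $g$,*
$$v\Big(\sum_{i\in D}\mathrm{Res}_{x_i}\,g\omega\Big)\ge\lambda_C+v_C(g).$$
*In particular $v(r_D)\ge\lambda_C$. Moreover, $p^{-\lambda_C}r_D$ reduces to the residue of $\omega_C$ at $y_D$.*

*Proof.* We may assume $v_C(g)=0$. In the variable $y$, write $p^{-\lambda_C}\omega=dy/(AB)$, where $A\in\mathcal O[y]$ is monic and accounts for the poles in $D$. Then $B\in\mathcal O[y]$ and $\overline B(y_D)\neq0$, so $B$ is invertible in $\mathcal O[y]/(A)$. The sum of the residues of $g\,dy/(AB)$ at the roots of $A$ is the coefficient of $y^{\deg A-1}$ in the remainder of $g/B$ modulo $A$. This coefficient is integral, and its formation commutes with reduction. ∎

The same proof gives the inequality over any valued field.

## 3 Fundamental equations for deformations

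The map from forms to residues has an explicit inverse Jacobian. A dot will denote differentiation along a tangent vector to the space of parameters $(c,(x_i))$.

**3.1 Lemma.** *For $i\ne k$, let $\Phi_{ik}$ be a primitive of the polynomial $P/((x-x_i)(x-x_k))$. Then*
$$c\,\frac{\dot x_i-\dot x_k}{x_i-x_k}=\frac{\dot c}{n}-\sum_{j\in I}\Phi_{ik}(x_j)\,\dot r_j .$$

*Proof.* We have
$$\dot\omega=\Big(\frac{\dot c}c+\sum_j\frac{m_j\dot x_j}{x-x_j}\Big)\omega=\sum_j\frac{\dot r_j\,dx}{x-x_j}+dH$$
for a rational function $H$. Comparing polar parts shows that $HP$ is regular at $x_j$, with value $-c\dot x_j$.

Multiply by $\Phi_{ik}=x^n/n+\cdots$ and sum the finite residues. The expansion at infinity shows that $\Phi_{ik}\dot\omega$ gives $\dot c/n$. The logarithmic terms give $\sum\Phi_{ik}(x_j)\dot r_j$. Finally, $\Phi_{ik}\,dH$ has the same residues as $-HP\,dx/((x-x_i)(x-x_k))$, and their sum is $c(\dot x_i-\dot x_k)/(x_i-x_k)$. ∎

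Let $\omega$ be a form with residues $r$. We need three definitions.

- A form $\omega'$ is **congruent** to $\omega$ if $c'/c$ and all ratios $(x'_i-x'_k)/(x_i-x_k)$ lie in $1+\mathfrak m$. Equivalently, the two forms have the same picture, depths, levels and reduced forms.
- A vector $r'$ of sum zero is **near** $\omega$ if $v(r'_D-r_D)>\lambda_{D^+}+\theta$ for all clusters $D\ne I$.
- A **path** from $\omega$ is a family $(\omega_t)_{t\in\mathcal O}$, with parameters in the Tate algebra $\mathbf C_p\langle t\rangle$, such that $\omega_0=\omega$ and every $\omega_t$ is congruent to $\omega$ and has residues near $\omega$. Its end is $\omega_1$.

**3.2 Proposition.** *Let $r'$ be near $\omega$.*

*i) There is a path from $\omega$ whose end has residues $r'$. The class $\omega[r']$ of this end does not depend on the path.*

*ii) On a path along which one difference of poles is constant, all differences satisfy*
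$$v\Big(\frac{x_i(t)-x_k(t)}{x_i-x_k}-1\Big)>\theta-s.$$

*iii) If $p\ge n$, every form congruent to $\omega$ with residues $r'$ belongs to $\omega[r']$.*

*Proof.* We first choose coordinates. Pick an element $o(C)$ in each cluster $C$, in such a way that $o(C)=o(D)$ for one child $D$ of each proper $C$. Let $\Delta$ be the set of clusters $D\neq I$ with $o(D)\ne o(D^+)$. It has $|I|-1$ elements. For a vector $\rho$ of sum zero and a function $f$ on $I$, telescoping gives
$$\sum_j\rho_jf(j)=\sum_{D\in\Delta}\rho_D\big(f(o(D))-f(o(D^+))\big).\tag{4}$$
Put $u_D=x_{o(D)}-x_{o(D^+)}$, so that $v(u_D)=d_{D^+}$ for $D\in\Delta$. By (4), each $x_i-x_k$ is a signed sum of elements $u_D$ of valuation at least $v(x_i-x_k)$.

Fix $D_0\in\Delta$. Any form congruent to $\omega$ can be normalized so that $x_{o(I)}$ and $u_{D_0}$ are unchanged. The normalized forms are exactly those given by
$$c'=c(1+z_{D_0}),\qquad u'_D=u_D(1+z_D)\quad(D\ne D_0),\qquad z\in\mathfrak m^\Delta .$$
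On the residues we use the coordinates $w_D=p^{-\lambda_{D^+}}(r'_D-r_D)$, $D\in\Delta$. By (2) and descending induction on the clusters, $r'$ is near $\omega$ if and only if all $v(w_D)>\theta$.

Every polynomial in $c'^{\pm1}$, the $x'_i$ and the $(x'_i-x'_k)^{-1}$ belongs to $\mathcal O[[z]][1/p]$. If its values on $\mathfrak m^\Delta$ are integral, the maximum principle shows that it belongs to $\mathcal O[[z]]$. Lemma 2.2 therefore gives $w_D(z)\in\mathcal O[[z]]$, with $w(0)=0$.

We now bound the inverse Jacobian at an arbitrary point $z$, omitting the primes. Let $\Phi_D$ be the polynomial of Lemma 3.1 for the pair $(o(D),o(D^+))$. As $\dot u_{D_0}=0$, the quantities $\dot c/c$ and $\dot u_D/u_D$ equal $\sum_j\Psi(x_j)\dot r_j$, where respectively
$$\Psi=n\Phi_{D_0}/c\qquad\text{and}\qquad\Psi=(\Phi_{D_0}-\Phi_D)/c .$$
By (4), the coefficient of $\dot w_E$ in this sum is
$$p^{\lambda_C}\big(\Psi(x_{o(E)})-\Psi(x_{o(C)})\big),\qquad C=E^+ .\tag{5}$$
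For all $i\ne k$, the derivative of $\Phi_{ik}$ satisfies
$$v_C(\Phi_{ik}'/c)\ge v_C(P)-2d_C-v(c)=-\lambda_C-d_C .$$
Expand it in powers of $x-x_{o(C)}$ and integrate up to $x_{o(E)}$. This adds $d_C$ to the bound and introduces the denominators $1,\dots,n$. The denominator $n$ disappears for both choices of $\Psi$: it is cancelled in the first, and the leading terms cancel in the second. So (5) has valuation at least $-s$. It follows that the Jacobian matrix of $w(z)$ has an inverse with entries in $p^{-s}\mathcal O[[z]]$.

Thus the derivations $p^s\partial/\partial w_E$ preserve $\mathcal O[[z]]$. Let $z=\Xi(w)$ be the formal inverse of $w(z)$. By Taylor's formula, its coefficient of $w^\alpha$ has valuation at least
$$-s|\alpha|-\frac{|\alpha|-1}{p-1}.$$
If $s=0$, the Jacobian is invertible over $\mathcal O$, and $\Xi$ even has integral coefficients. In both cases, for every $\kappa>\theta$, the series $\Xi$ converges on $v(w)\ge\kappa$ and takes values of valuation at least $\kappa-s>0$.

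If $w'$ is the coordinate vector of $r'$, then $z(t)=\Xi(tw')$ is a path of the required kind. Conversely, let $z(t)$ be any normalized path. By the maximum principle, the Gauss valuations of $z(t)$ and $w(z(t))$ exceed $0$ and $\theta$ respectively. Hence the formal identity $z(t)=\Xi(w(z(t)))$ holds in the Tate algebra. This gives ii), and evaluation at $t=1$ gives the uniqueness in i). Finally, if $\theta=0$, then $t\mapsto tz$ is a path for every $z\in\mathfrak m^\Delta$, which proves iii). ∎

Paths can be conjugated by $\sigma\in G$, and reversed by $t\mapsto1-t$. Therefore
$$\sigma(\omega[r'])=(\sigma\omega)[\sigma r'],\qquad \omega[r'][r]=\omega .\tag{6}$$
The construction also commutes with permutations of the labels.

## 4 Lifting from positive characteristic, action of the decomposition groups

In this section and the next, we assume $p\ge n$.

**4.1 Lemma.** *A form over $\overline{\mathbf F}_p$ with at least two poles and total polar order $M\le p+1$ has a non-zero residue. Consequently, every proper cluster $C$ of a form in $F(m,r)$ satisfies*
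$$\lambda_C=\min_{D^+=C}v(r_D).\tag{7}$$

*Proof.* Suppose that all residues vanish. Every pole has order at most $p$, so partial fractions express the form as $dH$, with $H(\infty)=0$ and $\deg H\le M-2<p$. The order $l$ of $H$ at infinity is then prime to $p$. Thus $dH$ vanishes there to order $l-1\le M-3$, whereas the form vanishes to order $M-2$. This contradiction proves the first assertion. The second follows by applying it to $\omega_C$ and using Lemma 2.2. ∎

An abstract picture $\Gamma$ is a family of non-empty subsets of $I$, containing $I$ and the singletons, in which any two members are nested or disjoint. For its proper members, *define* $\lambda_C$ by (7). We call $\Gamma$ **admissible** if these numbers are finite and $\lambda_C<\lambda_{C^+}$ for all proper $C\ne I$. We then define
$$d_I=0,\qquad d_C=d_{C^+}+\frac{\lambda_{C^+}-\lambda_C}{m_C-1}.$$

A **residual system** on $\Gamma$ is a family of forms over $\overline{\mathbf F}_p$,
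$$\omega_C=\frac{c_C\,dy}{\prod_{D^+=C}(y-y_D)^{m_D}}\qquad(C\in\Gamma\text{ proper}),$$
which satisfies (3), and in which the residue of $\omega_C$ at $y_D$ is the reduction of $p^{-\lambda_C}r_D$. Let $R(\Gamma)$ be the set of these systems, up to separate translations of the $\omega_C$ and one simultaneous homothety.

For $\sigma\in G$ and $q\in\mathbf Q$, let $\chi_\sigma(q)\in\overline{\mathbf F}_p^{\,*}$ be the reduction of $\sigma(p^q)/p^q$.

**4.2 Theorem.** *Suppose that $p\ge n$. Reduction defines a bijection*
$$F(m,r)\longrightarrow\coprod_{\Gamma\ \mathrm{admissible}}R(\Gamma).$$
*If all $r_i$ lie in $\mathbf Q_p$, an element $\sigma\in G$ preserves each $R(\Gamma)$ and acts on it by*
$$y_D\longmapsto\chi_\sigma(d_{D^+})\,\sigma(y_D).$$
*In particular, this describes the $G$-set $\Lambda(a)$ for every type $a$.*

The constants $c_C$ are determined by the $y_D$ and the residues, so the formula specifies the action completely.

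*Proof.* In a given class, choose a form with $d_I=0$. By (2) and (7), its picture is admissible, and its levels and depths are those just defined. By (3) and Lemma 2.2, its reduced forms make up a residual system. Two such representatives differ by $x\mapsto ux+b$ with $u\in\mathcal O^*$, which changes the system by the homothety $\overline u$. So the map is well defined.

If two classes have the same image, they have congruent representatives. They are then equal, by Proposition 3.2 iii).

Conversely, take a residual system, and lift $c_I$ and the $y_D$ to elements $\tilde c_I,\tilde y_D$ of $\mathcal O$. Define a form $\omega$ by
$$c=p^{\lambda_I}\tilde c_I,\qquad x_i=\sum_{D\in\Gamma,\ i\in D\ne I}p^{d_{D^+}}\tilde y_D .$$
It has picture $\Gamma$ and the prescribed depths. By (2) and (3), it also has the prescribed levels and reduced forms. Lemma 2.2 now says that $r$ is near $\omega$, since $\theta=0$. The class $\omega[r]$ is the desired lift.

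Finally, if $z$ has valuation $q$ and leading coefficient $y$, then $\sigma z$ has leading coefficient $\chi_\sigma(q)\sigma(y)$. Applying this to the differences $x_i-x_k$ gives the action. ∎

**4.3 Corollary.** *Let $\mathcal T$ be a tree of type $a$, with picture $\Gamma$, and let $p\ge n$. The field $\mathbf Q(\mathcal T)^\bullet$ is tamely ramified at the chosen prime above $p$, with ramification index*
$$e(\Gamma)=\operatorname*{lcm}_{C\in\Gamma\ \mathrm{proper},\ C\ne I}\ \frac{|C|-1}{\gcd\big(|C|-1,\ \lambda_{C^+}-\lambda_C\big)} .$$
*If $\gamma$ generates tame inertia, the ramification index in $\mathbf Q(\mathcal T)$ is the least $k\geq1$ for which the systems $(y_D)$ and $(\chi_\gamma(d_{D^+})^ky_D)$ lie in the same $\mathfrak S_a$-orbit.*

*Proof.* Each $\omega_C$ has at least two labelled poles. So an inertia element $\sigma$ fixes a system if and only if $\chi_\sigma(d_C)$ is independent of $C$. Since $d_I=0$, this means that all $\chi_\sigma(d_C)$ equal $1$. The $d_C$ generate the subgroup of order $e(\Gamma)$ in $\mathbf Q/\mathbf Z$. This order is prime to $p$, because $|C|-1<p$ for $C\ne I$. Hence the inertia orbit has length $e(\Gamma)$. The last assertion follows by passing to $\Lambda(a)/\mathfrak S_a$. ∎

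**4.4 Example.** Let $p$ be regular, with $h=v(a_i)>0$, and put $J=I-\{i\}$. The only picture carrying a residual system has proper clusters $I$ and $J$, with $d_J=h/(n-1)$. Up to a fixed homothety, $\omega_J$ is a Kummer model in characteristic $p$. We recover Theorems 8.6 (for $i\ne0$) and 9.5 (for $i=0$) of [Z1], now including $p=n$.

Let $g$ be the number of $(n-1)$-th roots of unity $\zeta$ for which some map $y\mapsto\zeta y+b$ permutes the points $y_j$, $j\in J$, preserving the $a_j$. The ramification index in $\mathbf Q(\mathcal T)$, which is bounded on both sides in [Z1], is exactly
$$\frac{n-1}{\gcd(n-1,hg)} .$$

## 5 Enumeration of the inertia orbits

Let $\nu_C$ be the number of classes of forms over $\overline{\mathbf F}_p$ with the orders and residues prescribed for $\omega_C$. Build a residual system starting from $C=I$. At each later step, (3) prescribes $c_C$. A homothety of ratio $u$ multiplies $c_C$ by $u^{m_C-1}$, and $m_C-1<p$. So each class gives $m_C-1$ choices, and
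$$|R(\Gamma)|=\nu_I\prod_{C\ \mathrm{proper},\ C\ne I}(m_C-1)\nu_C .\tag{8}$$

The next formula is that of [CP] over $\mathbf C$, and that of [D] when $p>n$ and no residue vanishes. We need the remaining cases too. The proof follows the degeneration argument of [D], using Theorem 4.2.

**5.1 Proposition.** *Let $p\ge n=m_I-1$, and let $\overline r\in\overline{\mathbf F}_p^{\,I}$ have sum zero. The number $\nu$ of classes of forms over $\overline{\mathbf F}_p$ with orders $m$ and residues $\overline r$ satisfies*
$$n\nu=\sum_\pi(-n)^{|\pi|-1}\prod_{B\in\pi}(m_B-1)_{|B|-1},$$
*where $\pi$ runs over the partitions of $I$ into blocks $B$ with $\overline r_B=0$.*

*Proof.* Call such blocks and partitions null. If $I$ is the only null block, any lift of $\overline r$ of sum zero has a single admissible picture, whose only proper cluster is $I$. Theorem 4.2 and (1) then give $\nu=(n-1)_{|I|-2}$.

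In general, put $g(B)=(m_B-1)_{|B|-1}$. For a null block with $|B|\ge2$, let $K(B)$ be $m_B-1$ times the number of classes with orders $m|_B$ and residues $\overline r|_B$. By Lemma 4.1, it is zero if $\overline r|_B=0$. For a null singleton put $K(B)=1$. We claim that
$$g(I)=\sum_{\pi\ \mathrm{null}}(n)_{|\pi|-1}\prod_{B\in\pi}K(B).\tag{9}$$
This is clear if $\overline r=0$. Otherwise choose a lift $r^0$ of sum zero, and a vector $\rho\in\mathcal O^I$ of sum zero whose proper partial sums are units. Set $r=r^0+p^\epsilon\rho$, where the rational number $\epsilon>0$ is smaller than every positive $v(r^0_S)$. All proper partial sums of $r$ have valuation $0$ or $\epsilon$.

The admissible pictures are therefore of two kinds. One has $I$ as its only proper cluster, and contributes $\nu$. In the others, the children of $I$ form a null partition $\pi$ with $|\pi|\ge2$, and there are no further proper clusters. The residues of $\omega_I$ are then the $\overline\rho_B$. By the first case and (8), the partition $\pi$ contributes $(n-1)_{|\pi|-2}\prod K(B)$. This is also correct when $\pi$ gives no admissible picture, since some $K(B)$ is then zero. Comparing with (1) and multiplying by $n$ proves (9). The same relation holds for each null block in place of $I$.

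To invert it, consider the series $W$ defined by $W=1+\sum_jz_jW^{m_j}$. By Lagrange inversion, the coefficient of $\prod_{j\in B}z_j$ in $W^t$ is $t(m_B+t-1)_{|B|-1}$. In $\log W$ it is therefore $g(B)$. The identity $W^t=\exp(t\log W)$ gives
$$\sum_{\text{all }\pi}t^{|\pi|-1}\prod_{B\in\pi}g(B)=(n+t)_{|I|-1}.\tag{10}$$
Now substitute (9) for each factor on the right side of the proposition. For a null partition $\pi$, the coefficient of $\prod_{B\in\pi}K(B)$ is the left side of (10) at $t=-n$, for the set of blocks of $\pi$ with weights $m_B$. It equals $(0)_{|\pi|-1}$. Only the term $K(I)=n\nu$ survives. ∎

Let $\Gamma$ be admissible for the type $a$. For a proper cluster $C$, set
$$K_C=\sum_\pi(1-|C|)^{|\pi|-1}\prod_{B\in\pi}\frac{(|B|-1)!}{(|B|-k_B)!}.$$
Here $\pi$ runs over the partitions of $C$ into unions $B$ of children such that $v(a_B)>\lambda_C$, and $k_B$ is the number of children contained in $B$.

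**5.2 Theorem.** *Let $p\ge n$. The number of labelled trees of type $a$ with picture $\Gamma$ is*
$$N(\Gamma)=\frac1n\prod_{C\ \mathrm{proper}}K_C .$$
*They form $N(\Gamma)/e(\Gamma)$ inertia orbits of length $e(\Gamma)$. In particular, the action of inertia on $\Lambda(a)$ is determined up to isomorphism by the numbers $v(a_S)$.*

*If the $a_i$ are distinct, the product of the discriminants of the fields of moduli, one for each Galois orbit, has valuation $\sum_\Gamma N(\Gamma)(1-1/e(\Gamma))$.*

*Proof.* Proposition 5.1 gives $K_C=(|C|-1)\nu_C$. The assertions follow from (8), Corollary 4.3 and the formula for a tame discriminant. ∎

**5.3 Example.** Take $a=(2,3,4,5,6)$ and $p=7$, so that $a_0=-20$. The proper partial sums divisible by $7$ come from the pairs $\{2,5\}$, $\{3,4\}$, $\{-20,6\}$, the triple $\{3,5,6\}$, and their complements. All have valuation $1$. We obtain the following table.

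| children of $I$ | number of pictures | $N(\Gamma)$ | $e(\Gamma)$ |
|---|---|---|---|
| six singletons | 1 | 7 | 1 |
| three pairs | 1 | 4 | 1 |
| two triples | 1 | 4 | 2 |
| a pair and its complement | 3 | 3 | 3 |

A generator of tame inertia thus acts on the $24$ trees with cycle type $1^{11}2^23^3$.

## 6 $p$-congruence and Kummer models at arbitrary primes

From now on, $p$ is any prime, $n\ge3$, and all poles are simple. Propositions 7.4 and 7.5 of [Z1] compare trees of congruent types which have good reduction. The following result has no condition on the reduction.

**6.1 Theorem.** *Let $a$ and $b$ be types such that $v(b_S/a_S-1)>\theta$ for all non-empty $S\subset\{1,\dots,n\}$. Then there is a canonical $G$-equivariant bijection $\Lambda(a)\to\Lambda(b)$ which preserves pictures. If $\mathfrak S_a=\mathfrak S_b$, it induces such a bijection between the valency classes.*

The hypothesis is a congruence $b_S/a_S\equiv1$ modulo $p^{s+1}$ for odd $p$, and modulo $2^{s+2}$ for $p=2$.

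*Proof.* By taking complements, the hypothesis holds for all non-empty proper subsets of $I$. For $\omega\in\Lambda(a)$ and a cluster $D\neq I$, Lemma 2.2 gives
$$v(b_D-a_D)>v(a_D)+\theta\ge\lambda_{D^+}+\theta.$$
So $\omega[b]$ is defined. The hypothesis is symmetric in $a$ and $b$, and (6) shows that $\omega\mapsto\omega[b]$ is an equivariant bijection. It commutes with $\mathfrak S_a\cap\mathfrak S_b$. ∎

We next extend Theorems 8.6 and 9.5 of [Z1] to all primes. Take distinct $i,k\in I$, one of which is $0$, and consider the smaller type $(a_j)_{j\ne i,k}$. Let $\mu$ be the largest valuation of its non-empty partial sums.

A labelled **Kummer model** is a tuple $y=(y_j)_{j\ne i,k}$ which represents a labelled tree of the smaller type and satisfies $\sum a_jy_j^{n-1}=1$. This sum is the constant $c$ of the corresponding form, so there are $(n-1)\cdot(n-2)!$ such models. Fix $\xi$ with $\xi^{n-1}=-a_i$. The twisted action of $G$ on Kummer models is $y\mapsto(\sigma\xi/\xi)\,\sigma(y)$.

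**6.2 Theorem.** *If $v(a_i)>\mu+(n-1)\theta$, there is a $G$-equivariant bijection from the set of labelled Kummer models, with the twisted action, onto $\Lambda(a)$. It commutes with the permutations preserving the smaller type.*

The regular case is $\mu=\theta=0$.

*Proof.* Put $J=I-\{i\}$. Given a model $y$, set $x_j=\xi y_j$, $x_k=0$ and $x_i=1$, and consider
$$\eta=\frac{-a_i\,dx}{\prod_{j\in J}(x-x_j)},\qquad\omega=\frac{\eta}{1-x}.$$
The residues of $\eta$ are $a'_j=a_j$ for $j\ne k$, and $a'_k=a_k+a_i$. Let $d$ be the depth of $J$. Lemma 2.2 gives $\lambda_J=v(a_i)-(n-1)d\le\mu$, so $d>\theta$. The clusters of $\omega$ are therefore those of $\eta$, with the same levels, together with $\{i\}$ and $I$. Moreover $\lambda_I=v(a_i)$.

We check that $a$ is near $\omega$. The residue of $\omega$ at $1$ is $r_i=a_i/\prod_{j\in J}(1-x_j)$, so $v(r_i-a_i)\ge\lambda_I+d$. This settles the clusters $\{i\}$ and $J$. For a cluster $D\subsetneq J$, apply Lemma 2.2 to $\omega-\eta=x\omega$. It gives
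$$v\big(r_D(\omega)-r_D(\eta)\big)\ge\lambda_{D^+}+d .\tag{11}$$
Also $a'_D-a_D$ is $0$ or $a_i$, and $v(a_i)\ge\lambda_{D^+}+d$. We thus obtain a map $y\mapsto\omega[a]$, which has the required equivariance by (6).

Both sets have $(n-1)!$ elements, so it remains to prove injectivity. Normalize a path $\omega_t$ defining $\omega[a]$ by $x_k(t)=0$ and $x_i(t)=1$. The estimate (11) holds for $\omega_t$ and $\eta_t=(1-x)\omega_t$. Since $\theta$ is non-decreasing in $n$, the family $\eta_t$ is a path from $\eta$.

If $y$ and $y'$ have the same image, the corresponding paths $\eta_t$ and $\eta'_t$ have the same end. Reversing them and using Proposition 3.2 i), we find that $\eta$ and $\eta'$ are isomorphic. Hence $y'=\zeta y$ with $\zeta^{n-1}=1$. Proposition 3.2 ii), applied to $\omega_t$ and $\omega'_t$, gives $v(\zeta-1)>\theta-s$. If $p<n$, this bound is $1/(p-1)$. If $p\ge n$, it is $0$ and $\zeta$ has order prime to $p$. In both cases $\zeta=1$. ∎

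**6.3 Example.** A lower bound of this kind on $v(a_i)$ is necessary. Let $s\ge1$, $n=p^s+2$, $h=s(n-1)-1$ and $a=(1,\dots,1,p^h)$, with $i=n$. Then $\mu=s<h$, and the twisted action on Kummer models is tame.

Normalize a tree by $x_n=1$. The polynomial $\prod_{0<j<n}(1-x_jX)$ is a truncation of $(1-X)^{-p^h}$, and its coefficient of $X^l$ has valuation $h-v(l)$ for $0<l<n$. Hence
$$\min_{0<j<n}v(x_j)=\min_{0<l<n}\frac{h-v(l)}l=s-\frac1{p^s}.$$
The action on $\Lambda(a)$ is therefore wild.

## 7 Higher ramification groups

Let $G^u$ be the ramification filtration in the upper numbering of [Se, IV]. The following proof replaces a uniformizer by a variable, in the spirit of Fontaine [Fo] and Abbes–Saito [AS].

**7.1 Theorem.** *For every prime $p$, every type $(a_1,\dots,a_n)$ and every $u>\theta$, the group $G^u$ acts trivially on $\Lambda(a)$.*

*Proof.* Let $\omega\in\Lambda(a)$ have its parameters in a finite Galois extension $L$ of $\mathbf Q_p$. Let $L_0$ be the maximal unramified subfield, $\mathcal O_0$ its ring of integers, and $e=[L:L_0]$. A uniformizer $\varpi$ of $L$ has minimal polynomial $f(T)=T^e-pW(T)$ over $L_0$, where $W$ is a unit of $\mathcal O_0[[T]]$.

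Take $\sigma\in G^u$, and suppose that $\varepsilon=\sigma\varpi-\varpi$ is not zero. Write $ev(\varepsilon)=l+1$, and let $\varphi$ be the Herbrand function of $L/L_0$. Then $\varphi(l)\ge u>0$, and in particular $v(\varepsilon)>v(\varpi)$. For $t\in\mathcal O$, put $T_t=\varpi+\varepsilon t$. By [Se, IV, §3, Lemma 3],
$$v(f(T_t))\ge\sum_{\tau\in\mathrm{Gal}(L/L_0)}\min\big(v(\varepsilon),v(\tau\varpi-\varpi)\big)=1+\varphi(l)\ge1+u .\tag{12}$$

Expand $c$ and the $x_i$ in powers of $\varpi$ with Teichmüller coefficients, and replace $\varpi$ by $T$. We obtain a form $\Omega$ over $L_0((T))$. Its constant and its differences of poles are powers of $T$ times units of $\mathcal O_0[[T]]$. For the $T$-adic valuation, it therefore has the same picture as $\omega$, with levels $e\lambda_C$. Its specializations $\omega_t$ at $T=T_t$ have parameters in $\mathbf C_p\langle t\rangle$ and are congruent to $\omega$. We have $\omega_0=\omega$ and $\omega_1=\sigma\omega$.

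We claim that $\omega_t$ is a path. Fix a cluster $D\ne I$, and put $\lambda=\lambda_{D^+}$ and $h=v(a_D)\ge\lambda$. The sum $B(T)$ of the residues of $\Omega$ over $D$ lies in $\mathcal O_0[[T]][1/T]$. By Lemma 2.2 over $L_0((T))$, it lies in $T^{e\lambda}\mathcal O_0[[T]]$. So does
$$A(T)=a_D\Big(\frac{T^e}{pW}\Big)^h=a_D\Big(1+\frac f{pW}\Big)^h .$$
Both series take the value $a_D$ at $\varpi$. By Weierstrass division, $B-A\in fT^{e\lambda}\mathcal O_0[[T]]$. Now (12) gives
$$v\big(B(T_t)-A(T_t)\big)\ge\lambda+1+u,\qquad v\big(A(T_t)-a_D\big)\ge\lambda+u .$$
Since $u>\theta$, the claim follows.

This path and the constant path both end at forms with residues $a$. By Proposition 3.2 i), $\sigma\omega$ is isomorphic to $\omega$. ∎

The following types show that the constants are optimal.

**7.2 Proposition.** *Put $q_k=-a_{k+1}/a_k$ for $1\le k<n$. If all $v(q_k)$ are sufficiently large in terms of $n$ and $p$, then $\Lambda(a)$ is $G$-isomorphic to the set of tuples $(\tau_1,\dots,\tau_{n-1})$ with $\tau_k^k=q_k$.*

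*Proof.* Set $x_0=0$ and $t_k=x_k/x_{k+1}$. For small non-zero $t_k$ the poles are distinct. The residues $r_k=c/P'(x_k)$ then satisfy
$$-r_{k+1}/r_k=t_k^k\,U_k(t),\qquad U_k\in\mathbf Z[[t_1,\dots,t_{n-1}]],\quad U_k(0)=1 .$$
The functions $\tau_k=t_kU_k^{1/k}$ are analytic coordinates near the origin, defined over $\mathbf Q_p$. If the $q_k$ are small, the $(n-1)!$ solutions of $\tau_k^k=q_k$ therefore give distinct labelled trees, equivariantly. By (1), there are no others. ∎

**7.3 Corollary.** *Let $p<n$. Then the following hold, even among types with distinct entries.*

*i) The group $G^\theta$ acts non-trivially on some $\Lambda(a)$. In particular, some field of moduli is wildly ramified at $p$.*

*ii) The modulus in Theorem 6.1 cannot be lowered.*

*iii) The numbers $v(a_S)$ do not determine the action of inertia.*

*Proof.* The $q_k$ may be any negative rational numbers of large valuation.

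For i), take $v(q_{p^s})\equiv1\pmod{p^s}$. Then $\Lambda(a)$ maps onto the set of roots of a polynomial $X^{p^s}-q$ with $v(q)=1$. The Eisenstein polynomial $X^{p^j}-q$ has discriminant exponent $jp^j+p^j-1$. So the permutation representation on its roots has Swan conductor $jp^j$. The quotient of the representation for $j=s$ by that for $j=s-1$ has average break
$$\frac{sp^s-(s-1)p^{s-1}}{p^s-p^{s-1}}=\theta .$$
Hence $G^\theta$ acts non-trivially.

For ii) and iii), choose each $q_k$ to be a $k$-th power in $\mathbf Q_p$, so that $G$ fixes a tree of type $a$. Obtain $b$ by multiplying the $a_j$ with $j>p^s$ by $1+p^l$. Then $b_S/a_S\equiv1\pmod{p^l}$, and only $q_{p^s}$ changes, by the factor $1+p^l$.

For $l=\lfloor\theta\rfloor$, this factor is not a $p^s$-th power in $\mathbf Q_p$. So $G$ fixes no tree of type $b$, which proves ii). For $l=s$, it is not a $p^s$-th power in the maximal unramified extension. So inertia fixes no tree of type $b$, which proves iii). ∎

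## 8 Good reduction

Suppose that $p\nmid na_0a_1\cdots a_n$, as required by the definition of good reduction in [Z1, §7]. A tree then has good reduction precisely when $I$ is its only proper cluster. Proposition 7.3 of [Z1] guarantees this when $p$ divides no partial sum, which never happens for $p\le n$. The exact condition is the following.

**8.1 Theorem.** *Some tree of type $a$ has bad reduction if and only if there are integers $j\ge1$ and $1\le k<n$ with $kp^j\ge n$, and $k$ disjoint non-empty subsets $S_1,\dots,S_k$ of $\{1,\dots,n\}$, such that $p^j$ divides every $a_{S_l}$.*

*Proof.* Let $Z\subset\mathbf P^{n-1}_{\overline{\mathbf F}_p}$ be defined by $\beta\equiv1\pmod{X^n}$. This is a system of equations of degrees $1,\dots,n-1$. Call a point of $Z$ degenerate if a coordinate vanishes or two coordinates agree. A tree has bad reduction exactly when it reduces to such a point.

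At a non-degenerate point, the tangent equations are $\sum_ia_ix_i^l\dot x_i=0$ for $0\le l\le n-2$. They have rank $n-1$, so the point is isolated and lifts uniquely (compare [Z1, 6.1]). If all trees have good reduction, $Z$ thus has $(n-1)!$ isolated non-degenerate points. The number of irreducible components of $Z$ is at most the product of the degrees [Fu, Example 12.3.1], so it has no other point. We conclude that a tree with bad reduction exists if and only if $Z$ has a degenerate point.

Given such a point, let $y_1,\dots,y_k$ be its distinct non-zero coordinates, so that $1\le k<n$. Put $S_l=\{i:x_i=y_l\}$, and let $p^j$ be the largest power of $p$ dividing all $a_{S_l}$. Then $\beta=g^{p^j}$, where
$$g=\prod_{l=1}^k(1-y_lX)^{a_{S_l}/p^j}.$$
The function $g'/g$ is non-zero and has a numerator of degree less than $k$. Hence $g-1$ vanishes at $0$ to order at most $k$. This gives $kp^j\ge n$, and thus $j\ge1$.

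Conversely, suppose that the subsets are given, and define $g$ by the same formula. The congruence $g\equiv1\pmod{X^k}$ consists of $k-1$ homogeneous equations in $y_1,\dots,y_k$, so it has a non-zero solution. Put $x_i=y_l$ for $i\in S_l$, and $x_i=0$ for the remaining indices. This is a point of $Z$ because $kp^j\ge n$, and it is degenerate because $k<n$. ∎

**8.2 Example.** For $p\ge n$, the theorem says that all trees have good reduction if and only if $p$ divides no partial sum of $a_1,\dots,a_n$. For $n=3$ and $p=2$, it says that they all do if and only if $a_1\equiv a_2\equiv a_3\pmod4$. This agrees with the direct computation in [Z1, 4.3.1].
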